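\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,proof}

\newcommand{\U}{\mathbf{1}}
\newcommand{\Z}{\mathbf{0}}
\newcommand{\INC}{\text{\sc inc}}
\newcommand{\JZDEC}{\text{\sc jzdec}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\imp}{\multimap}
\newcommand{\CommACT}{\mathbf{CommACT}}
\newcommand{\CommACTomega}{\CommACT_\omega}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Commutative Action Logic, Semantically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kuznetsov's theorem that the equational theory of
commutative action lattices is $\Sigma_1^0$-complete, while that of the
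*-continuous ones is $\Pi_1^0$-complete. Both lower bounds come from one
inequality, which describes a step of a counter machine, and one valuation in
the subsets of $\NN^{k+1}$. The $\Pi_1^0$ upper bound comes from a direct
construction of finite countermodels. No derivation is analysed or transformed.
The lower bounds also hold for distributive lattices.
\end{abstract}

\section{Commutative Action Lattices and Their Theories}

Action lattices, which go back to Pratt~\cite{Pratt} and Kozen~\cite{Kozen},
are residuated lattices equipped with a Kleene star. We deal only with the
commutative ones, in which the two residuals coincide.

\begin{definition}
A \emph{commutative action lattice} is a lattice, with order $\preceq$ and least
element $\Z$, carrying a commutative monoid structure $(\cdot,\U)$ and operations
$\imp$ and ${}^*$ such that:
\begin{enumerate}
\item $a\cdot b\preceq c$ if and only if $b\preceq a\imp c$;
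\item $a^*$ is the least $b$ satisfying $\U\preceq b$ and $a\cdot b\preceq b$.
\end{enumerate}
It is \emph{*-continuous} if $a^*=\sup_{n\ge 0}a^n$ for all $a$.
\end{definition}

By the first condition, the product is monotone and preserves all existing
suprema. By the second, $a^n\preceq a^*$ for all $n$, and
\begin{equation}\label{Eq:ind}
a\cdot b\preceq b \quad\text{implies}\quad a^*\cdot b\preceq b,
\end{equation}
because in this case $\U\preceq b\imp b$ and $a\cdot(b\imp b)\preceq b\imp b$.

All our models will be \emph{commutative quantales:} complete lattices with a
commutative monoid operation that distributes over arbitrary joins. Such a
quantale is a *-continuous commutative action lattice, with
$a\imp c=\bigvee\{b\mid a\cdot b\preceq c\}$ and $a^*=\bigvee_n a^n$. The basic
example is the powerset $\Pc(M)$ of a commutative monoid $M$, ordered by
inclusion, with elementwise product.

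Formulae are terms built from variables, $\Z$, and $\U$ by
$\cdot,\imp,\vee,\wedge,{}^*$. A \emph{sequent} $\Gamma\vdash C$ consists of a
finite multiset of formulae $\Gamma$ and a formula $C$. It is \emph{true} under a
valuation if the product of $\Gamma$ is below $C$ (the empty product is $\U$), and
\emph{valid} in an algebra if it is true under all valuations there. Let
$\CommACT$ be the set of sequents valid in all commutative action lattices, and
$\CommACTomega$ the set of those valid in the *-continuous ones. These are the
equational theories of the two classes in another notation: $A\vdash C$ means
$A\vee C=C$, and $A=B$ means $\vdash(A\imp B)\wedge(B\imp A)$.

Without commutativity, the *-continuous theory is $\Pi_1^0$-complete, by
Buszkowski~\cite{Buszkowski} and Palka~\cite{Palka}, and the general one is
$\Sigma_1^0$-complete, by Kuznetsov~\cite{KuzACT}. We give a new proof of the
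commutative counterpart. Completeness and hardness refer to many-one reductions.

\begin{theorem}[Kuznetsov~\cite{Kuz}]\label{Th:main}\leavevmode
\begin{enumerate}
\item $\CommACT$ is $\Sigma_1^0$-complete, as is every recursively enumerable
(r.e.) set of sequents between $\CommACT$ and $\CommACTomega$.
\item $\CommACTomega$ is $\Pi_1^0$-complete.
\end{enumerate}
\end{theorem}

Section~\ref{S:upper} contains the upper bounds. In~\cite{Kuz}, following Palka,
the $\Pi_1^0$ bound takes three stages: completeness of an infinitary calculus,
cut elimination by transfinite induction, and elimination of negative stars
through approximations. We replace all three with one construction of a finite
model. The method is the phase-semantic one of Okada~\cite{Okada},
Lafont~\cite{LafontFMP}, and Okada and Terui~\cite{OT}; see also~\cite{GJ}.
Fussner, Santschi, and Sierra Miranda~\cite{FSS} use it for cut-free completeness
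in the presence of Kleene star. Our point is that the model can be kept finite,
since refuting an $\omega$-rule requires only one of its premises. In the
non-commutative case, the finite model property is due to
Buszkowski~\cite{Buszkowski}.

Section~\ref{S:omega} proves $\Pi_1^0$-hardness. From~\cite{Kuz} we keep the idea
of expressing non-halting of a counter machine by the star of a meet of
instructions, including an idle instruction $z\imp z$. The instructions
of~\cite{Kuz}, adapted from Lincoln et al.~\cite{LMSS}, act forwards in time, and
their faithfulness is shown by permuting rules and proving six statements about
cut-free derivations by joint induction. We let instructions act backwards, as in
the encoding of halting in linear logic by Larchey-Wendling and
Galmiche~\cite{LG}, who verify it in $\Pc(\NN^2)$. (Semantic verification of such
encodings goes back to Lafont~\cite{LafontUnd}.) We add to their model a
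coordinate that counts steps. Faithfulness then amounts to checking that two
particular vectors belong to two particular sets.

Section~\ref{S:ACT} proves $\Sigma_1^0$-hardness by playing circular runs against
halting ones, as in~\cite{KuzACT,Kuz}. In place of circular proofs and their
translation we apply~\eqref{Eq:ind} once. In place of effective inseparability and
Myhill's theorem we write down the reduction, by the classical diagonal argument
that underlies those results~\cite{Smullyan,Rogers}.

The only outside results we use are textbook ones: G\"odel's completeness
theorem, the enumeration and $s$-$m$-$n$ theorems, and universality of counter
machines.

\section{Finite Models and Upper Bounds}\label{S:upper}

The class of commutative action lattices has a finite first-order
axiomatization, so $\CommACT$ is r.e. The rest of this section concerns
$\CommACTomega$.

\subsection{The Sequent Calculus and Finite Obstructions}

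We use the cut-free rules of~\cite{Palka,Kuz}, regarding axioms as rules with no
premises. In $*L_\omega$, the expression $A^n$ stands for $n$ copies of $A$.
\[
\infer[Id]{A\vdash A}{}\qquad
\infer[\Z L]{\Gamma,\Z\vdash C}{}\qquad
\infer[\U L]{\Gamma,\U\vdash C}{\Gamma\vdash C}\qquad
\infer[\U R]{\vdash\U}{}
\]
\[
\infer[\cdot L]{\Gamma,A\cdot B\vdash C}{\Gamma,A,B\vdash C}\qquad
\infer[\cdot R]{\Gamma,\Delta\vdash A\cdot B}{\Gamma\vdash A & \Delta\vdash B}
\]
\[
\infer[\vee L]{\Gamma,A_1\vee A_2\vdash C}{\Gamma,A_1\vdash C & \Gamma,A_2\vdash C}\qquad
\infer[\vee R]{\Gamma\vdash A_1\vee A_2}{\Gamma\vdash A_i}
\]
\[
\infer[\wedge L]{\Gamma,A_1\wedge A_2\vdash C}{\Gamma,A_i\vdash C}\qquad
\infer[\wedge R]{\Gamma\vdash A_1\wedge A_2}{\Gamma\vdash A_1 & \Gamma\vdash A_2}
\]
\[
\infer[\imp L]{\Gamma,\Delta,A\imp B\vdash C}{\Delta\vdash A & \Gamma,B\vdash C}\qquad
\infer[\imp R]{\Gamma\vdash A\imp B}{\Gamma,A\vdash B}
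\]
\[
\infer[*L_\omega]{\Gamma,A^*\vdash C}{(\Gamma,A^n\vdash C)_{n\ge0}}\qquad
\infer[*R_n,\ n\ge0]{\Gamma_1,\ldots,\Gamma_n\vdash A^*}
{\Gamma_1\vdash A & \ldots & \Gamma_n\vdash A}
\]
The \emph{derivable} sequents form the least set closed under these rules.

\begin{theorem}\label{Th:fmp}
The following properties of a sequent are equivalent:
{\rm(a)}~it is derivable;
{\rm(b)}~it belongs to $\CommACTomega$;
{\rm(c)}~it is valid in all finite commutative quantales.
Consequently, $\CommACTomega$ is in $\Pi_1^0$.
\end{theorem}

Every rule preserves truth in a *-continuous algebra. For $\Z L$, $\vee L$, and
$*L_\omega$ this is because the product preserves suprema; the other rules need
only monotonicity and the defining properties of the operations. Hence (a)
implies (b), which clearly implies (c). Also, failure of (c) is an r.e.\
condition, as one can search through all finite operation tables and valuations.
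It remains to refute each underivable sequent in a finite commutative quantale.
The next two lemmas do this.

\begin{definition}
A set $\Fc$ of sequents is an \emph{obstruction} if every rule instance with
conclusion in $\Fc$ has a premise in $\Fc$. Equivalently, the complement of $\Fc$
is closed under the rules.
\end{definition}

\begin{lemma}\label{Lm:obstruction}
Every underivable sequent $s$ belongs to a finite obstruction.
\end{lemma}

\begin{proof}
In passing from a conclusion to a premise, we delete some formulae and insert
finitely many proper subformulae of a deleted one. Let $d$ bound the sizes of the
formulae in $s$, and let $m_i$ count the formulae of size $i$ on both sides of a
sequent. Going upwards from $s$, the tuple $(m_d,\ldots,m_1)$ decreases
lexicographically at each step (this is essentially Palka's rank). So we may
assume, by induction, that the lemma holds for the underivable premises of all
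rule instances with conclusion $s$.

Each such instance has an underivable premise; choose one. Only finitely many
sequents get chosen. Indeed, $s$ is the conclusion of finitely many instances of
$*L_\omega$, while a premise of any other rule consists of subformulae of $s$ and
has at most one formula more than $s$. Take a finite obstruction containing each
chosen sequent, form the union of these obstructions, and add $s$.
\end{proof}

\subsection{From Obstructions to Models}

\begin{lemma}\label{Lm:model}
For every finite obstruction $\Fc$ there is a valuation in a finite commutative
quantale under which all sequents of $\Fc$ are false.
\end{lemma}

\begin{proof}
Let $M$ be the monoid of finite multisets of formulae, with unit $\varepsilon$. A
\emph{test} is a pair $(\Delta;C)$, where $\Delta\in M$ and $C$ is a formula. A
set $X\subseteq M$ \emph{passes} this test if
$(\Gamma,\Delta\vdash C)\notin\Fc$ for all $\Gamma\in X$. Write $X\preceq Y$ if
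$X$ passes every test that $Y$ passes.

This preorder extends inclusion, and $\bigcup_i X_i\preceq Y$ holds exactly when
all $X_i\preceq Y$. It is compatible with the product, since $X\cdot Y$ passes
$(\Delta;C)$ exactly when $X$ passes $(\Pi,\Delta;C)$ for all $\Pi\in Y$. Thus,
identifying sets that pass the same tests turns $\Pc(M)$ into a commutative
quantale $\Bc$, in which $\Z$, $\U$, $\cdot$, $\vee$, and ${}^*$ are computed on
representatives as in $\Pc(M)$. Only finitely many multisets are contained in
antecedents of sequents from $\Fc$, and removing all other multisets from a set
does not change its class. Hence $\Bc$ is finite.

For a formula $A$, put
\[
A^-=\{A\},\qquad A^+=\{\Gamma\mid(\Gamma\vdash A)\notin\Fc\}.
\]
Since $A^+$ is the largest set passing $(\varepsilon;A)$, we have
\begin{equation}\label{Eq:plus}
X\preceq A^+ \iff X\subseteq A^+.
\end{equation}
We claim that the following hold in $\Bc$, for $e\in\{\Z,\U\}$ and
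$\circ\in\{\cdot,\vee,\wedge\}$:
\begin{align*}
e^- &\preceq e, & e &\preceq e^+,\\
(A\circ B)^- &\preceq A^-\circ B^-, & A^+\circ B^+ &\preceq (A\circ B)^+,\\
(A^*)^- &\preceq (A^-)^*, & (A^+)^* &\preceq (A^*)^+,\\
(A\imp B)^- &\preceq A^+\imp B^-, & A^-\imp B^+ &\preceq (A\imp B)^+.
\end{align*}
For $\Z,\U,\cdot,\vee,{}^*$, the left inequality says precisely that the
complement of $\Fc$ is closed under the left rule. The right inequality, read as
an inclusion, says the same of the right rules (for $\Z$ it is trivial). Two
connectives remain.
\begin{itemize}
\item By $\wedge L$, the set $(A\wedge B)^-$ is below both $A^-$ and $B^-$. If
$X\preceq A^+\wedge B^+$, then $X\subseteq A^+\cap B^+$ by~\eqref{Eq:plus}, so
$X\subseteq(A\wedge B)^+$ by $\wedge R$.
\item By $\imp L$, we have $A^+\cdot(A\imp B)^-\preceq B^-$. If
$X\preceq A^-\imp B^+$, then $A^-\cdot X\subseteq B^+$ by~\eqref{Eq:plus}, so
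$X\subseteq(A\imp B)^+$ by $\imp R$.
\end{itemize}

Now let $v(p)=p^-$ for each variable $p$. By induction on $A$,
\[
A^-\preceq v(A)\preceq A^+.
\]
For variables this follows from $Id$. The other cases follow from the claim,
because $\imp$ is antitone in its first argument and the operations are otherwise
monotone. If $A_1,\ldots,A_n\vdash C$ is true under $v$, then
\[
A_1^-\cdots A_n^-\preceq v(A_1)\cdots v(A_n)\preceq v(C)\preceq C^+,
\]
and by~\eqref{Eq:plus} this sequent is not in $\Fc$.
\end{proof}

This completes the proof of Theorem~\ref{Th:fmp}.

\section{$\Pi_1^0$-Hardness of $\CommACTomega$}\label{S:omega}

\subsection{Counter Machines}

A counter machine $\Mf$ has registers $1,\ldots,k$ and a finite set $Q$ of
states, among them an initial state $q_S$ and a final state. A
\emph{configuration} is a pair $\langle p,u\rangle\in Q\times\NN^k$. Let $e_i$ be
the $i$-th unit vector of $\NN^k$. Each non-final state $p$ has exactly one
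instruction, which determines the successor of $\langle p,u\rangle$:
\begin{center}
\begin{tabular}{l@{\quad}|@{\quad}l}
$\INC(p,i,q)$ & $\langle p,u\rangle\to\langle q,u+e_i\rangle$;\\[4pt]
$\JZDEC(p,i,q_0,q_1)$ & $\langle p,u\rangle\to\langle q_0,u\rangle$ if $u_i=0$,\\
 & $\langle p,u\rangle\to\langle q_1,u-e_i\rangle$ if $u_i>0$.
\end{tabular}
\end{center}
The final state has no instruction. The run on input $x$ starts from
$c_0=\langle q_S,xe_1\rangle$, and it \emph{halts} if it reaches the final state.

\begin{prop}[see~\cite{Minsky}]\label{Pr:Minsky}
For every partial computable $f\colon\NN\to\NN$ there is a counter machine that
halts on $x$ exactly when $f(x)$ is defined, and then has $f(x)$ in register~$1$.
\end{prop}

\subsection{Encoding Instructions and Configurations}

As variables we use the states of $\Mf$, a variable $r_i$ for each register, and
one more variable $z$. For $u\in\NN^k$ and $1\le i\le k$, let
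\[
r^u=r_1^{u_1}\cdots r_k^{u_k},\qquad
R=r_1^*\cdots r_k^*,\qquad
Z_i=z\cdot\prod_{j\ne i}r_j^*.
\]
The instruction of a non-final state $p$ is represented by
\[
A_p=\begin{cases}
r_i\imp q & \text{for }\INC(p,i,q),\\
(Z_i\wedge q_0)\vee(r_i\cdot q_1) & \text{for }\JZDEC(p,i,q_0,q_1).
\end{cases}
\]
Put
\[
E=(z\imp z)\wedge\bigwedge_{p\text{ non-final}}(A_p\imp p),\qquad
D=z\wedge\bigwedge_{q\in Q}(R\imp q).
\]
Informally, $D$ says that zero steps can be made from any configuration, and each
factor $E$ adds a step at the beginning of a run. To an input $x$ we assign the
sequent
\[
E^*,\ D,\ r_1^x\vdash q_S. \eqno{(S_x)}
\]
Finally, a configuration $c=\langle p,u\rangle$ is represented by the formula
\[
[c]=z\wedge(r^u\imp p).
\]
Since $[c_0]\preceq r_1^x\imp q_S$, the sequent $S_x$ is true whenever
$E^*\cdot D\preceq[c_0]$.

\subsection{Computations and Inequalities}

\begin{theorem}\label{Th:omega}
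The following are equivalent:
{\rm(a)}~$\Mf$ does not halt on $x$;
{\rm(b)}~$S_x\in\CommACTomega$;
{\rm(c)}~$S_x$ is valid in $\Pc(\NN^{k+1})$, where $\NN^{k+1}$ is a monoid under
addition.
\end{theorem}

We need one lemma, which will serve again in Section~\ref{S:ACT}.

\begin{lemma}\label{Lm:step}
Under any valuation in any commutative action lattice, $D\preceq[c]$ for every
configuration $c$, and $E\cdot[c']\preceq[c]$ whenever $c\to c'$.
\end{lemma}

\begin{proof}
Let $c=\langle p,u\rangle$. The first inequality holds because $r^u\preceq R$.
For the second, we have $E\cdot[c']\preceq(z\imp z)\cdot z\preceq z$, and we need
$E\cdot r^u\cdot[c']\preceq p$. As $E\cdot A_p\preceq p$, it suffices to check
that $r^u\cdot[c']\preceq A_p$.
\begin{itemize}
\item Increment: $c'=\langle q,u+e_i\rangle$, so $r_i\cdot r^u\cdot[c']\preceq q$.
\item Decrement: $c'=\langle q_1,u-e_i\rangle$, so
$r^u\cdot[c']=r_i\cdot r^{u-e_i}\cdot[c']\preceq r_i\cdot q_1$.
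\item Zero test: $c'=\langle q_0,u\rangle$, so $r^u\cdot[c']\preceq q_0$. Also
$r^u\cdot[c']\preceq r^u\cdot z\preceq Z_i$, since $u_i=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:omega}]
(a)$\Rightarrow$(b). Let $c_0\to c_1\to\cdots$ be the infinite run. By
Lemma~\ref{Lm:step}, $E^n\cdot D\preceq E^n\cdot[c_n]\preceq[c_0]$ for all $n$.
In a *-continuous algebra, taking the supremum gives $E^*\cdot D\preceq[c_0]$.

(b)$\Rightarrow$(c) holds because $\Pc(\NN^{k+1})$ is a commutative quantale.

(c)$\Rightarrow$(a). Write elements of $\NN^{k+1}$ as pairs $(u,n)$ with
$u\in\NN^k$, and define
\begin{gather*}
v(r_i)=\{(e_i,0)\},\qquad v(z)=\{(0,n)\mid n\in\NN\},\\
v(q)=\{(u,n)\mid \text{$\Mf$ makes at least $n$ steps from $\langle q,u\rangle$}\}.
\end{gather*}
Then $v(R)=\NN^k\times\{0\}$ and $v(Z_i)=\{(u,n)\mid u_i=0\}$. Residuals here are
given by $X\imp Y=\{m\mid m+X\subseteq Y\}$.

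First, $(0,0)\in v(D)$, because $(0,0)\in v(z)$ and $v(R)\subseteq v(q)$ for all
$q$.

Second, $(0,1)\in v(E)$. Clearly $(0,1)\in v(z\imp z)$. Let $(u,n)\in v(A_p)$.
For $\INC$ this means $(u+e_i,n)\in v(q)$. For $\JZDEC$ it means that either
$u_i=0$ and $(u,n)\in v(q_0)$, or $u_i>0$ and $(u-e_i,n)\in v(q_1)$. In each case
$\Mf$ makes at least $n$ steps from the successor of $\langle p,u\rangle$, so
$(u,n+1)\in v(p)$. Thus $(0,1)\in v(A_p\imp p)$.

It follows that $(xe_1,n)\in v(E^*\cdot D\cdot r_1^x)$ for every $n$. By (c), all
these pairs lie in $v(q_S)$, so $\Mf$ does not halt on $x$.
\end{proof}

By Proposition~\ref{Pr:Minsky}, any r.e.\ set is the halting set of some $\Mf$,
and then $x\mapsto S_x$ reduces its complement to $\CommACTomega$. Together with
Theorem~\ref{Th:fmp}, this proves part~2 of Theorem~\ref{Th:main}.

\section{$\Sigma_1^0$-Completeness of $\CommACT$}\label{S:ACT}

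\subsection{An Invariant for Circular Computations}

A run is \emph{circular} if some configuration occurs in it twice. Such a run is
infinite, but contains only finitely many distinct configurations.

\begin{theorem}\label{Th:circ}
If the run of $\Mf$ on $x$ is circular, then $S_x\in\CommACT$.
\end{theorem}

\begin{proof}
Let $c_0\to c_1\to\cdots$ be the run, and let $I=\bigwedge_{n\ge0}[c_n]$, which
is a finite meet. By Lemma~\ref{Lm:step}, $D\preceq I$ and
$E\cdot I\preceq E\cdot[c_{n+1}]\preceq[c_n]$ for all $n$. Hence
$E\cdot I\preceq I$, and~\eqref{Eq:ind} gives
$E^*\cdot D\preceq E^*\cdot I\preceq I\preceq[c_0]$.
\end{proof}

\subsection{The Reduction}

Since $\CommACT$ is r.e.\ and all sequents of $\CommACTomega$ are valid in every
$\Pc(\NN^m)$, the next theorem includes part~1 of Theorem~\ref{Th:main}.

\begin{theorem}\label{Th:sigma}
Let $L\supseteq\CommACT$ be an r.e.\ set of sequents, each of which is valid in
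$\Pc(\NN^m)$ for all $m$. Then $L$ is $\Sigma_1^0$-complete.
\end{theorem}

\begin{proof}
Let $\varphi_0,\varphi_1,\ldots$ be the standard enumeration of partial
computable functions. Take a counter machine that computes
$x\mapsto\varphi_x(x)$, with final state $q_F$. Obtain $\Mf$ from it by adding
the instruction $\JZDEC(q_F,1,q_F,q_H)$, where $q_H$ is a fresh state that
becomes the final one. The run of $\Mf$ on $x$ is circular if $\varphi_x(x)=0$,
and halts if $\varphi_x(x)=1$. By Theorems~\ref{Th:circ} and~\ref{Th:omega},
\begin{equation}\label{Eq:sep}
\varphi_x(x)=0\ \Longrightarrow\ S_x\in L,\qquad
\varphi_x(x)=1\ \Longrightarrow\ S_x\notin L.
\end{equation}

Let $W\subseteq\NN$ be r.e. By the $s$-$m$-$n$ theorem, there is a total
computable $f$ such that $\varphi_{f(n)}(y)$ is computed as follows. Run
enumerations of $W$ and $L$ in alternation until either $n$ appears in $W$ or
$S_y$ appears in $L$. Return $0$ in the first case and $1$ in the second.

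Put $x=f(n)$. The value $\varphi_x(x)$ cannot be $1$, for then $S_x$ would have
appeared in $L$, contrary to~\eqref{Eq:sep}. If $n\in W$, then $\varphi_x(x)$ is
defined, so it equals $0$, and $S_x\in L$ by~\eqref{Eq:sep}. If $S_x\in L$, then
again $\varphi_x(x)$ is defined and equals $0$, so $n$ has appeared in $W$.
Therefore $n\mapsto S_{f(n)}$ reduces $W$ to $L$.
\end{proof}

\section{Conclusion}

Both parts of Theorem~\ref{Th:main} are now proved. The argument gives a little
more, because the lattices $\Pc(\NN^m)$ are distributive. By
Theorem~\ref{Th:sigma}, the equational theory of distributive commutative action
lattices is $\Sigma_1^0$-complete. By Theorem~\ref{Th:omega}, that of the
*-continuous distributive ones is $\Pi_1^0$-hard. This answers part of the second
question in the conclusion of~\cite{Kuz}.

Two related problems are not settled by our proof:
\begin{enumerate}
\item Is the *-continuous distributive theory in $\Pi_1^0$? The construction of
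Lemma~\ref{Lm:model} does not guarantee a distributive lattice.
\item What is the complexity without $\vee$ and $\wedge$? Like the encoding
of~\cite{Kuz}, where this question is also raised, ours relies on lattice
operations for the zero test.
\end{enumerate}

\end{document}
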